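# A short proof of the Hudson–Pei theorem on the causal double product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hudson and Pei computed the weak continuum limit of a triangular product of linearised plane rotations arising from quantum Lévy area, and proved that the limit is unitary. We give a short, self-contained proof. The finite product has an exact two-term formula, which is checked by substitution in a linear recurrence. This formula gives convergence in operator norm, with error $O(1/N)$, both for the rotations and for their linearisations. Unitarity is then automatic, and the Bessel kernel comes from multiplying a geometric series by an exponential series. Hudson and Pei's enumeration of linear extensions follows as a corollary.

## 1. The theorem and what is new

Fix $a<b$, and put $L=b-a$ and $\mathcal H=L^2[a,b)$. For $N\ge2$ let
$$
h=L/N,\qquad \Delta_j=[a+(j-1)h,\ a+jh),\qquad e_j=h^{-1/2}1_{\Delta_j}\quad(1\le j\le N).
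$$
Let $\mathcal H_N$ be the span of the orthonormal vectors $e_j$.

Given $c,\alpha,\beta\in\mathbb C$ and $j<k$, let $R_{jk}$ act as the identity on $\{e_j,e_k\}^\perp$, and set
$$
R_{jk}e_j=ce_j+\beta e_k,\qquad R_{jk}e_k=\alpha e_j+ce_k .
$$
The *causal double product* is
$$
P_N(c,\alpha,\beta)=\prod_{1\le j<k\le N}R_{jk}.
$$
The factors may be taken in any order in which $R_{jk}$ stands to the left of every other factor $R_{j'k'}$ with $j\le j'$ and $k\le k'$. All such orders give the same product: factors with a common index have a prescribed order, and the others commute.

For $\nu\in\mathbb C\setminus\{0\}$, Hudson and Pei [1] consider
$$
\mathcal W_N=P_N\Big(\cos(h|\nu|),\ -\frac{\bar\nu}{|\nu|}\sin(h|\nu|),\ \frac{\nu}{|\nu|}\sin(h|\nu|)\Big),
\qquad
W_N=P_N(1,-h\bar\nu,h\nu).
$$
Thus $\mathcal W_N$ is a product of unitary rotations, and $W_N$ is obtained by linearising each factor. (For $\nu=0$ both products are taken to be $I$, and there is nothing to prove.) Define the Bessel-type series
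$$
B_q(x,y)=\sum_{n\ge0}\frac{(-1)^{n+q}x^{n+q}y^n}{(n+q)!\,n!}.
$$

**Theorem 1** (Hudson–Pei [1, Theorems 7 and 8]). *The operators $W_N$ converge weakly to a unitary operator $W$, and $W-I$ is the integral operator with kernel*
$$
\begin{aligned}
&\nu B_0\big((y-a)|\nu|,(b-x)|\nu|\big)\\
&\quad+1_{x<y}\Big[\,|\nu|B_1\big(L|\nu|,(y-x)|\nu|\big)
-(\nu+\bar\nu)\sum_{q\ge0}B_q\big((y-x)|\nu|,L|\nu|\big)\Big(\frac{\bar\nu}{|\nu|}\Big)^q\,\Big].
\end{aligned}
\tag{1}
$$

They also express $W$ as a series whose coefficients count linear extensions of certain partial orders, and they evaluate these coefficients [1, Theorems 6 and 7]. We state and prove that result in Section 5.

### Previous work

The only earlier proof I know is the original one. It has four stages:

1. Expand $W_N$ over lattice paths and count linear extensions, using Dyck paths and generalised Catalan numbers.
2. Estimate the expansion, including its degenerate terms, to obtain weak convergence.
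3. Resum the limit into Bessel functions.
4. Verify unitarity from the kernel, using integrals of Lommel and Sonine–Gegenbauer type.

The easier rectangular products were treated earlier in [2, 3].

### What is new

The new ingredient is an exact formula for $P_N$, given in Lemma 3. It gives a proof of Theorem 1 with no enumeration and no identities for Bessel functions. It also gives the following stronger convergence result.

Let $V$ be the Volterra operator $(Vf)(x)=\int_x^b f(y)\,dy$. By induction,
$$
V^{n+1}\ \text{ has kernel }\ 1_{x<y}\frac{(y-x)^n}{n!},
\qquad
(V^n\mathbf 1)(x)=\frac{(b-x)^n}{n!},
\tag{2}
$$
where $\mathbf 1$ is the constant function. In particular $\|V^{n+1}\|\le L^{n+1}/n!$, so $(I-\xi V)^{-1}=\sum_{q\ge0}\xi^qV^q$ exists for every $\xi\in\mathbb C$.

**Theorem 2.** *Let $\xi,\eta\in\mathbb C$ and $\kappa=\xi\eta$. Suppose that $c,\alpha,\beta$ depend on $N$ and satisfy*
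$$
|c-1|+|\alpha-h\xi|+|\beta-h\eta|\le Ch^2 .
$$
*Then $\|P_N(c,\alpha,\beta)-W(\xi,\eta)\|=O(1/N)$ as $N\to\infty$, where*
$$
W(\xi,\eta)=(I-\eta V)(I-\xi V)^{-1}e^{\kappa LV}+\eta G
\tag{3}
$$
*and $G$ is the integral operator with kernel*
$$
G(x,y)=\sum_{n\ge0}\frac{\kappa^n(y-a)^n(b-x)^n}{(n!)^2}.
$$
*The estimate is uniform for $\xi,\eta,C$ in bounded sets.*

Theorem 2 replaces weak convergence by norm convergence and allows two independent parameters. It also applies directly to the rotations $\mathcal W_N$, whereas the convergence theorem in [1] is stated for $W_N$. As in [1], the subject is the operator $W$; we do not address the quantum stochastic differential equation for its second quantisation.

The idea behind Lemma 3 is the classical method of images. Its combinatorial form, the reflection principle, is used in [1] to count Dyck paths. Here we apply it directly to the columns of the product. These satisfy a version of the lattice Dirac equation of Feynman's checkerboard model, where Bessel-function limits are well known; see [4]. No result from [1–4] is used in the proofs.

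## 2. The finite product

Assume $c\neq0$. Put $s_0=0$ and $s_k=\sum_{j=1}^k c^{k-j}e_j$. Define $S$ by $Se_k=s_{k-1}$ for $1\le k\le N$, and $S=0$ on $\mathcal H_N^\perp$. Set
$$
Z=cI+\alpha\beta S,\qquad M=\big(I-\beta(I+cS)\big)(Z-\alpha S)^{-1}.
$$
The inverse exists because $S$ is nilpotent and $c\ne0$. The operators $S,Z,M$ commute, and
$$
s_k=e_k+cs_{k-1}=(I+cS)e_k,\qquad Ze_k=ce_k+\alpha\beta s_{k-1}.
\tag{4}
$$

**Lemma 3.** *For $1\le j\le N$,*
$$
P_Ne_j=\beta Z^{j-1}s_N+MZ^Ne_j .
$$

*Proof.* Define vectors
$$
\begin{aligned}
u_{jk}&=\beta Z^{j-1}s_k+MZ^ke_j &&(1\le j\le k\le N),\\
v_{jk}&=Z^je_k+\alpha MZ^{k-1}s_j &&(0\le j<k\le N).
\end{aligned}
$$
For $1\le j<k\le N$, the identities (4) give
$$
\begin{aligned}
cu_{j,k-1}+\beta v_{j-1,k}
&=\beta Z^{j-1}(cs_{k-1}+e_k)+MZ^{k-1}(ce_j+\alpha\beta s_{j-1})=u_{jk},\\
\alpha u_{j,k-1}+cv_{j-1,k}
&=Z^{j-1}(\alpha\beta s_{k-1}+ce_k)+\alpha MZ^{k-1}(e_j+cs_{j-1})=v_{jk}.
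\end{aligned}
\tag{5}
$$
Also $v_{0j}=e_j$, and the definition of $M$ gives
$$
u_{jj}-v_{j-1,j}=Z^{j-1}\big(\beta(I+cS)-I+M(Z-\alpha S)\big)e_j=0.
\tag{6}
$$

Now build $P_N$ from $I$ by multiplying on the right, one factor at a time. Call $Qe_j$ the $j$th column of a partial product $Q$. Passing from $Q$ to $QR_{jk}$ replaces the $j$th and $k$th columns $(u,v)$ by $(cu+\beta v,\ \alpha u+cv)$, and leaves the other columns unchanged.

The factors affecting column $j$ occur in the order
$$
R_{1j},\ \dots,\ R_{j-1,j},\ R_{j,j+1},\ \dots,\ R_{jN}.
$$
We claim that the successive values of this column are
$$
e_j=v_{0j},\quad v_{1j},\quad\dots,\quad v_{j-1,j}=u_{jj},\quad u_{j,j+1},\quad\dots,\quad u_{jN}.
$$
Suppose that this holds for all columns until a factor $R_{jk}$ is reached. Columns $j$ and $k$ are then $u_{j,k-1}$ and $v_{j-1,k}$, and by (5) the factor changes them to $u_{jk}$ and $v_{jk}$. The claim follows by induction. Hence $P_Ne_j=u_{jN}$. ∎

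*Where the formula comes from.* The first terms of $u_{jk}$ and $v_{jk}$ already solve the recurrence (5) with the correct initial values. The recurrence is invariant under the simultaneous exchanges $j\leftrightarrow k$, $u\leftrightarrow v$, $\alpha\leftrightarrow\beta$. The second terms are the mirror image of the first under this symmetry, multiplied by the reflection coefficient $M$ that makes the boundary condition (6) hold.

## 3. The limit: proof of Theorem 2

Error terms for operators are in operator norm. All estimates hold for large $N$, uniformly for bounded $\xi,\eta,C$. Since $c=1+O(h^2)$, we have $c\ne0$, and $c^m=1+O(h)$ uniformly for $0\le m\le N$.

Define $G_N$ by $G_Ne_k=hZ^{k-1}s_N$, and $G_N=0$ on $\mathcal H_N^\perp$. Lemma 3 says that $P_N=MZ^N+(\beta/h)G_N$ on $\mathcal H_N$. On $\mathcal H_N^\perp$ we have $P_N=I$, while $MZ^N$ is multiplication by $(1-\beta)c^{N-1}=1+O(h)$. Therefore
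$$
P_N=MZ^N+(\beta/h)G_N+O(h).
\tag{7}
$$

The basic estimate is
$$
hS=V+O(h).
\tag{8}
$$
Indeed, the kernel of $hS$ equals $c^{k-1-j}$ on $\Delta_j\times\Delta_k$ for $j<k$, and vanishes elsewhere. So the kernel of $V-hS$ is uniformly $O(h)$ off the diagonal squares $\Delta_j\times\Delta_j$. The diagonal squares contribute an orthogonal direct sum of Volterra operators on intervals of length $h$, and this sum has norm at most $h$.

**The first term of (7).** By (8),
$$
Z=I+h\kappa V+O(h^2)=e^{h\kappa V}+O(h^2).
$$
Both $Z$ and $e^{h\kappa V}$ have norm $1+O(h)$. The telescoping inequality $\|X^k-Y^k\|\le k\max(\|X\|,\|Y\|)^{k-1}\|X-Y\|$ therefore gives
$$
Z^k=e^{kh\kappa V}+O(h)\qquad\text{uniformly for }0\le k\le N.
\tag{9}
$$
Again by (8),
$$
I-\beta(I+cS)=I-\eta V+O(h),\qquad Z-\alpha S=I-\xi V+O(h).
$$
Since $I-\xi V$ is invertible, it follows that
$$
MZ^N=(I-\eta V)(I-\xi V)^{-1}e^{\kappa LV}+O(h).
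$$

**The second term of (7).** The function $\sqrt h\,s_N$ equals $c^{N-j}$ on $\Delta_j$, so it is uniformly $\mathbf 1+O(h)$. For $y\in\Delta_k$, equations (9) and (2) show that the kernel of $G_N$ satisfies
$$
G_N(\cdot,y)=Z^{k-1}\big(\sqrt h\,s_N\big)=e^{(y-a)\kappa V}\mathbf 1+O(h)=G(\cdot,y)+O(h)
$$
in $\mathcal H$, uniformly in $y$. Thus $G_N-G$ is $O(h)$ in Hilbert–Schmidt norm, and hence in operator norm.

Substituting these estimates and $\beta/h=\eta+O(h)$ into (7) proves Theorem 2. ∎

## 4. Unitarity and the kernel: proof of Theorem 1

Theorem 2 applies to both $W_N$ and $\mathcal W_N$, with $\xi=-\bar\nu$ and $\eta=\nu$. Both sequences therefore converge in norm to $W=W(-\bar\nu,\nu)$. Each $\mathcal W_N$ is unitary, and a norm limit of unitary operators is unitary. Hence $W$ is unitary.

To find the kernel, use
$$
(I-\eta V)(I-\xi V)^{-1}=I+(\xi-\eta)\sum_{q\ge0}\xi^qV^{q+1}
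$$
and multiply by the series for $e^{\kappa LV}$. By (2) and (3), the operator $W(\xi,\eta)-I$ has kernel
$$
K(x,y)=\eta G(x,y)+1_{x<y}\,T(y-x),
\tag{10}
$$
where
$$
T(t)=\sum_{n\ge0}\frac{(\kappa L)^{n+1}t^n}{(n+1)!\,n!}
+(\xi-\eta)\sum_{q\ge0}\xi^q\sum_{n\ge0}\frac{(\kappa L)^nt^{n+q}}{n!\,(n+q)!}.
\tag{11}
$$
These series converge absolutely, and uniformly on bounded sets of all the variables.

Now put $\xi=-\bar\nu$ and $\eta=\nu$, so that $\kappa=-|\nu|^2$. By the definition of $B_q$, the function $\eta G$ is the first term of (1), and the two terms of (11) are the two terms in the square brackets. ∎

## 5. The enumeration as a corollary

The proof of Theorem 1 is complete. We now recover the remaining assertions of [1, Theorems 6 and 7].

Call a sequence of integers $(i_0,\dots,i_s)$ *admissible* if consecutive entries are different and $i_{r-1}<i_{r+1}$ for $1\le r<s$. An *ascent* is an index $r$ with $i_{r-1}<i_r$. Given $m,n,p\ge0$, put $s=m+n+p+1$. Among the admissible permutations of $\{0,\dots,s\}$ with $q$ ascents, let

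- $D_{m,n,p;q}$ count those with $(i_0,i_s)=(m,\ m+n+1)$;
- $E_{m,n,p;q}$ count those with $(i_0,i_s)=(m+n+1,\ m)$.

These are the numbers of linear extensions defined in [1]. The "essential coordinates" there are $i_0,\dots,i_s$, and the "upper vertices" are the ascents. The three orderings permitted in [1, Lemma 2] are the three possible positions of $i_r$ relative to $i_{r-1}<i_{r+1}$.

Write
$$
[m,n,p](x,y)=\frac{(x-a)^m(y-x)^n(b-y)^p}{m!\,n!\,p!}.
$$
For $s\geq 1$, let $w_s$ be the operator with kernel
$$
\sum_{q=0}^s\xi^q\eta^{s-q}\sum_{m+n+p=s-1}
\Big(1_{x<y}\,D_{m,n,p;q}\,[m,n,p](x,y)+1_{x>y}\,E_{m,n,p;q}\,[m,n,p](y,x)\Big).
\tag{12}
$$
For $(\xi,\eta)=(-\bar\nu,\nu)$ this is the operator $w_s$ of [1]. We take $\binom nk=0$ unless $0\le k\le n$.

**Corollary 4.** *We have $W(\xi,\eta)=I+\sum_{s\ge1}w_s$, with convergence in norm. Moreover, with $d=m+n+p$,*
$$
D_{m,n,p;q}=
\begin{cases}
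\binom n{q-1}-\binom nq,&2q>d,\\[2pt]
\binom n{q-m}-\binom nq,&2q=d,\\[2pt]
0,&2q<d,
\end{cases}
\qquad\qquad
E_{m,n,p;q}=1_{m=p=q,\ n=0}.
$$

*Proof.* Expand
$$
P_N(1,h\xi,h\eta)=\prod_{j<k}\big(I+h\xi\,|e_j\rangle\langle e_k|+h\eta\,|e_k\rangle\langle e_j|\big).
$$
A nonzero term of degree $s\ge1$ is a multiple of a product of operators $|e_{i_{r-1}}\rangle\langle e_{i_r}|$, for $r=1,\dots,s$. The factor indexed by $\{i_{r-1},i_r\}$ stands strictly to the left of the factor indexed by $\{i_r,i_{r+1}\}$ exactly when $i_{r-1}<i_{r+1}$. So on $\Delta_j\times\Delta_k$, the kernel of the coefficient of $\xi^q\eta^{s-q}$ is $h^{s-1}$ times the number of admissible sequences in $\{1,\dots,N\}$ with $i_0=j$, $i_s=k$ and $q$ ascents. This kernel is bounded by $L^{s-1}$.

Fix $s$. For $j\ne k$, only $O(N^{s-2})$ of these sequences have a repeated entry. For $j<k$, the others are counted by choosing their set of entries and then its ordering. Their number is
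$$
\sum_{m+n+p=s-1}D_{m,n,p;q}\binom{j-1}m\binom{k-j-1}n\binom{N-k}p .
$$
For $j>k$, exchange $j$ and $k$ and replace $D$ by $E$. Consequently the kernel of the degree-$s$ part of $P_N(1,h\xi,h\eta)$ tends to (12) whenever $x\ne y$. By dominated convergence, this part tends to $w_s$ in Hilbert–Schmidt norm.

By Theorem 2, the polynomials $P_N(1,h\xi,h\eta)$ converge to the entire function $W(\xi,\eta)$ locally uniformly on $\mathbb C^2$. Cauchy's formula shows that their Taylor coefficients converge too. Thus $w_s$ is the degree-$s$ part of $W(\xi,\eta)$, which proves the first assertion.

It follows that $D$ and $E$ can be read off from (10). For $x>y$,
$$
K(x,y)=\sum_{q\ge0}\xi^q\eta^{q+1}[q,0,q](y,x),
$$
which gives the formula for $E$.

For $x<y$, put $t=y-x$ and rewrite (10) and (11) as
$$
K(x,y)=\sum_{q\ge0}\xi^q\eta^{q+1}\frac{(y-a)^q(b-x)^q}{(q!)^2}
+\sum_{i,r\ge0}\big(\xi\,1_{r\le i+1}-\eta\,1_{r\le i}\big)\frac{(\xi t)^i(\eta L)^r}{i!\,r!}.
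$$
Expanding $y-a=(x-a)+t$, $\ b-x=t+(b-y)$ and $L=(x-a)+t+(b-y)$ gives
$$
\frac{(y-a)^q(b-x)^q}{(q!)^2}=\sum_{m+n+p=2q}\binom n{q-m}[m,n,p],
\qquad
\frac{t^iL^r}{i!\,r!}=\sum_{m+n+p=i+r}\binom ni[m,n,p].
$$
For each fixed $d$, the functions $[m,n,p]$ with $m+n+p=d$ are linearly independent on the triangle $a<x<y<b$. This is because a homogeneous polynomial in three variables that vanishes whenever they are positive with sum $L$ vanishes identically. We may therefore compare coefficients of $\xi^q\eta^{d+1-q}[m,n,p]$, obtaining
$$
D_{m,n,p;q}=1_{2q=d}\binom n{q-m}+1_{2q>d}\binom n{q-1}-1_{2q\ge d}\binom nq .
$$
This is the stated formula. ∎
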